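\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Model}{k\text{-}\mathrm{OV}_0^\alpha(n)}
\newcommand{\Planted}{k\text{-}\mathrm{OV}_1^\alpha(n)}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Decode}{\mathsf{Decode}}
\newcommand{\Embed}{\mathsf{Embed}}
\newcommand{\Repeat}{\mathsf{Repeat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hardness Self-Amplification for Planted Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
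\maketitle

\begin{abstract}
K\"uhnemann, Polak, and Rosen conjectured that it takes time $n^{k-o(1)}$ to detect a solution planted in a random $k$-Orthogonal Vectors ($k$-OV) instance of superlogarithmic dimension $d=n^{o(1)}$. They reduced search to decision, provided that the decision algorithm errs with probability below $1/(13k)$, and asked whether the problem admits hardness self-amplification.

We show that it does. An algorithm that detects the solution with advantage $n^{-o(1)}$, or finds it with probability $n^{-o(1)}$, yields one that finds it with probability $1-o(1)$, for the same $n$ and $d$, and with $n^{o(1)}$ overhead.

We also show that their conjecture is \emph{equivalent} to each of three other statements. First, no $n^{k-\Omega(1)}$-time algorithm lists all solutions of a random instance with failure probability $\exp(-n^{\Omega(1)})$. Second, random $k$-OV without planting is hard at the threshold where solutions appear. Third, time $T\ge n$ finds the planted solution with probability at most $T/n^{k-o(1)}$. The last bound is optimal.
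\end{abstract}

\section{Introduction}

Fine-grained cryptography~\cite{BRSV17,LLW19} needs problems that are hard on average, and it needs them in a strong form: an attacker should almost never succeed. A hardness conjecture is easier to believe in a weak form, which only says that no fast algorithm succeeds almost always. A proof that the two forms are equivalent is called \emph{hardness self-amplification}.

The supply of candidate problems has recently shrunk. The 3SUM and APSP hypotheses~\cite{AV26} and the hyperclique hypothesis~\cite{Fischer26} were refuted in 2026, and refutations of the Exponential Time Hypothesis have been announced (see~\cite{Fischer26} for references). To our knowledge, no polynomial improvement over exhaustive search is known for Orthogonal Vectors in superlogarithmic dimension, even on average. It is thus worth understanding exactly what its average-case hardness means.

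\subsection{The planted $k$-OV problem}

An instance of $k$-OV consists of $k$ lists $U_1,\dots,U_k$ of $n$ vectors from $\{0,1\}^d$. A \emph{solution} is a location $\s\in[n]^k$ such that $U_{1,s_1},\dots,U_{k,s_k}$ are \emph{orthogonal}, i.e., have no coordinate in which all of them equal one.

\paragraph{The conjecture.}
K\"uhnemann, Polak, and Rosen~\cite{KPR25} take $d=\alpha(n)\log n$ with $\alpha(n)=\omega(1)$. Their \emph{model distribution} has i.i.d.\ entries, with a bias $p$ that makes solutions unlikely. Their \emph{planted distribution} hides one solution in such a way that any $k-1$ of its vectors still have i.i.d.\ entries. They conjecture that no algorithm running in time $n^{k-\Omega(1)}$ tells the two apart with constant success probability above $1/2$.

\paragraph{Known reductions.}
The two search-to-decision reductions of~\cite{KPR25} turn a decision algorithm with error $\delta$ into search algorithms with errors $k\lceil\log n\rceil\delta$ and $13k\delta+n^{-k}$. Both increase the error, and neither gives anything for $\delta\ge 1/(13k)$. Self-amplification, for search as well as for decision, is the first open problem of that paper.

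Self-amplification is known for other problems. Agrawal et al.~\cite{ASSVV24} prove it for the planted $k$-SUM search problem. Hirahara and Shimizu~\cite{HS23,HS24} prove it for planted clique, and show that most forms of the planted clique conjecture are equivalent; Nagda and Raghavendra~\cite{NR25} sharpen the resulting bounds on the advantage. Couteau, Melissaris, and Sajith~\cite{CMS26} treat problems in linear algebra. We are not aware of an earlier result of this kind for planted $k$-OV.

\subsection{Our results}

All our results hold for every constant $k\ge2$ and for $d=n^{o(1)}$.

\paragraph{Hardness self-amplification.}
Suppose that an algorithm running in time $T\ge n$ has distinguishing advantage $\varepsilon$, or finds a solution with probability $\varepsilon$. In Theorem~\ref{thm:amplify} we obtain an algorithm that finds a solution with probability $1-\eta$ in time
\[
 T\cdot\exp\Big(O\Big(\sqrt{\log n\cdot\log(d/(\varepsilon\eta))}\Big)\Big),
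\]
on the same distribution. The overhead is $n^{o(1)}$ whenever $\varepsilon,\eta\ge n^{-o(1)}$. This answers the question of~\cite{KPR25} for both variants of the problem, and removes the accuracy requirement from their reductions. (When their reductions suffice, they are faster than ours, as their overhead is only logarithmic.)

\paragraph{Listing all solutions.}
If $T=n^{k-\delta}$, we can conclude much more, even from a polynomially small advantage. Theorem~\ref{thm:list} gives an algorithm that runs in time $n^{k-\gamma}$, where $\gamma=\Omega(\delta^2)$, and lists \emph{all} solutions of a model instance with failure probability $\exp(-n^\gamma)$. It keeps working when an adversary inspects the instance and overwrites $n^{\gamma/2}$ vectors (Corollary~\ref{cor:adversary}). In particular, it finds a worst-case solution planted at a worst-case location.

\paragraph{The optimal tradeoff.}
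Exhaustive search, stopped after $T$ steps, finds the planted solution with probability $T/n^{k+o(1)}$. In Theorem~\ref{thm:tight} we show that beating this by any polynomial factor, at any time scale $T\ge n$, already yields a fast listing algorithm, for a related choice of $\alpha$. The same holds for a distinguisher with acceptance probabilities $P_0,P_1$, with $(P_1-P_0)^2/(P_1+P_0)$ in place of the success probability. Both bounds are optimal.

\paragraph{Planting is not needed.}
Kane and Williams~\cite{KW19} and Alman, Andoni, and Zhang~\cite{AAZ25} study random OV without planting, where the hard case is when the expected number of solutions is constant. In Theorem~\ref{thm:equivalence} we show that the planted conjecture is equivalent to the hardness of this older problem. The same theorem collects the equivalences that follow from the results above.

\subsection{Technical overview}

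\paragraph{From decision to search.}
As in~\cite{ASSVV24,KPR25}, we resample a random set of vectors and run the distinguisher. By the $(k-1)$-wise independence, its answer correlates with the \emph{parity} of the number of resampled planted vectors. (The same inclusion--exclusion identity appears in Lin's circuit lower bounds~\cite{Lin26}.) We can therefore recover the location by Goldreich--Levin decoding~\cite{GL89}, a route from decision to search that goes back to Impagliazzo and Naor~\cite{IN96}. We use Rackoff's decoder (see~\cite{Goldreich01}), with a randomly chosen amount of effort. That idea, and our way of measuring distinguishers, follow Levin~\cite{Levin93} and Micciancio and Walter~\cite{MW18}.

\paragraph{Changing the other vectors.}
A weak search algorithm may fail because of the vectors that surround the solution. We handle this by hiding a small random part of the input among fresh vectors, in the manner of Hirahara and Shimizu~\cite{HS23,HS24}.

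\paragraph{Changing the planted vectors.}
The algorithm may also fail because of the planted vectors themselves, and this is the main difficulty. Orthogonality has no group of shifts with which to rerandomize a hidden solution. Permuting coordinates preserves its \emph{type}, the number of times each $k$-bit pattern occurs, and the algorithm might work for only a few types.

We change the type by replacing a $\theta$ fraction of all coordinates with fresh ones. This usually destroys the solution. However, with probability $\exp(-O(\theta\log n+L/\theta))$, the fresh coordinates preserve it and also shift its type by a prescribed amount of up to $\sqrt L$ standard deviations. We balance the two terms with $\theta=\sqrt{L/\log n}$. This is too lossy for the optimal tradeoff. There we start from a much larger instance and subsample its coordinates, which reaches every relevant type with nearly its natural probability.

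\paragraph{Atypical solutions.}
Solutions of an unusual type are out of reach of both methods. But the type of an \emph{orthogonal} $k$-tuple is determined by its $(k-1)$-subtuples. We can afford to inspect all such subtuples, and to extend the few unusual ones by exhaustive search. This generalizes the way Kane and Williams~\cite{KW19} treat unusually sparse vectors.

\subsection{Open problems}

\paragraph{The conjecture.}
We neither prove nor refute the conjecture of~\cite{KPR25}. By our results, a refutation needs only a polynomial gain in the ratio of time to success probability, and a proof may start from an algorithm that almost never fails.

\paragraph{Sharper reductions.}
Theorem~\ref{thm:tight} replaces $\alpha(N)$ with $\alpha(N^{1/K})$ for a constant $K$. Can it keep the same $\alpha$? Also, the bound it gives on the plain advantage $|P_1-P_0|$ is $(T/n^{k-o(1)})^{1/2}$. We do not know the optimal bound when $P_0$ is close to $1/2$.

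\section{The distributions and the problems}

Fix $k\ge2$. We write $\log$ for the binary logarithm. Call $\alpha$ \emph{admissible} if it is efficiently computable, $\alpha(n)=\omega(1)$, and $\alpha(n)=n^{o(1)}$. Throughout, $\alpha$ is admissible, and
\[
 d=\lceil\alpha(n)\log n\rceil,\qquad p=\big(1-2^{-2k/\alpha(n)}\big)^{1/k}.
\]
All statements are for large enough $n$. Hidden constants depend only on $k$, except that a constant factor in a running time may depend on the given algorithm. We have $p=o(1)$ and $dp^k=(2k+o(1))\ln n$, so
\begin{equation}\label{eq:density}
 \ln n\le dp^k\le 3k\ln n .
\end{equation}

A \emph{tuple} $t=(t_1,\dots,t_k)$ consists of $k$ vectors. In each coordinate it shows a \emph{pattern} $x\in\{0,1\}^k$. Writing $|x|$ for the number of ones, define two distributions on patterns:
\[
 \mu(x)=p^{|x|}(1-p)^{k-|x|},\qquad \nu(x)=\mu(x)-(-1)^{k-|x|}p^k .
\]
Note that $\nu(1^k)=0$. Since $p=o(1)$,
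\begin{equation}\label{eq:sizes}
 \tfrac12p^{|x|}\le\mu(x),\,\nu(x)\le2p^{|x|}\qquad\text{for all }x\ne1^k .
\end{equation}

In the \emph{model distribution} $\Model$ all entries are i.i.d.\ $p$-biased bits, i.e., equal one with probability $p$. To sample the \emph{planted distribution} $\Planted$, take a model instance and a uniform location $\s$, and overwrite the vectors at $\s$ with a tuple whose $d$ patterns are i.i.d.\ from $\nu$. We use the following facts from~\cite[Sections 2--4]{KPR25}. Any $k-1$ bits of a sample from $\nu$ are i.i.d.\ $p$-biased. A model instance has a solution with probability at most $n^{-k}$. A planted instance has a solution other than $\s$ with probability at most $n^{-k}$.

\begin{definition}[Decision]
A \emph{distinguisher} outputs $0$ or $1$. Let $P_0$ and $P_1$ be the probabilities that it outputs $1$ on the model and on the planted distribution. Its \emph{advantage} is $|P_1-P_0|$, its \emph{success probability} is $\min\{P_1,1-P_0\}$, and its \emph{quality} is
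\[
 Q=\frac{(P_1-P_0)^2}{P_1+P_0}\ \ge\ \frac{(P_1-P_0)^2}{2},
\]
with $Q=0$ if $P_0=P_1=0$.
\end{definition}

\begin{definition}[Search]
The \emph{success probability} of a search algorithm is the probability that it outputs a solution of a planted instance. A \emph{finder} outputs a list of locations. Its \emph{recovery probability} is the probability that the list contains the planted location.
\end{definition}

A search algorithm with success probability $\varepsilon$ is a finder with recovery probability at least $\varepsilon-n^{-k}$.

``Expected time $T$'' refers to the expectation over the algorithm's coins, on every input, and we always assume $T=T(n)\ge n$. We assume that the numerical parameters passed to our reductions are efficiently computable. We charge constant time for drawing a $p$-biased bit or a uniform index.

\section{Search-to-decision reduction via list decoding}

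We begin by turning an arbitrarily weak distinguisher into a weak finder, with almost no loss. The only property of $\nu$ used here is the $(k-1)$-wise independence.

\begin{theorem}[Search-to-decision reduction]\label{thm:decode}
If a distinguisher $\A$ has expected time $T$ and quality $Q$, then there is a finder with expected time $O((T+nd)\log^3n)$ and recovery probability at least $Q/(32\cdot4^k)$. The finder need not know $T$ or $Q$.
\end{theorem}

For $z\in\mathbb F_2^{[k]\times[n]}$, let $\U^z$ be the instance $\U$ in which every $U_{\ell,i}$ with $z_{\ell,i}=1$ is replaced by a fresh $p$-biased vector. Let $e_\s$ be the indicator vector of $\{(\ell,s_\ell):\ell\in[k]\}$. Fix a sign $\zeta\in\{\pm1\}$ and put
\[
 \beta(\U,\s)=\E\big[(-1)^{\ip{z}{e_\s}}\zeta\A(\U^z)\big],\qquad \tau(\U)=\E\big[\A(\U^z)\big],
\]
where the expectations are over a uniform $z$, the fresh vectors, and the coins of $\A$. Let $\xi=\beta^2/\tau$ if $\beta>0$, and $\xi=0$ otherwise. As $\beta\le\tau\le1$, we have $\xi\in[0,1]$.

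\begin{lemma}\label{lem:correlation}
If $\zeta(P_1-P_0)\ge0$, then $\E[\xi]\ge4^{-k}Q$ over a planted instance $\U$ with planted location $\s$.
\end{lemma}
\begin{proof}
Condition on the $k$ bits $y=(z_{\ell,s_\ell})_{\ell\in[k]}$, which are uniform and independent of $\s$. If $y=0$, then $\U^z$ has the planted distribution. Otherwise at most $k-1$ planted vectors remain, and $\U^z$ has the model distribution. Since $\sum_{y\neq0}(-1)^{|y|}=-1$, we get $\E[\beta]=2^{-k}|P_1-P_0|$. Also $\E[\tau]\le P_0+P_1$. By Cauchy--Schwarz, $\E[\beta]^2\le\E[\sqrt{\xi\tau}]^2\le\E[\xi]\E[\tau]$.
\end{proof}

Let $W$ be the following set of $h=k\lceil\log n\rceil$ test vectors. For every list $\ell$ and every bit position, $W$ contains the indicator vector of those $(\ell,i)$ for which $i-1$ has a one in that position. The values $\ip{w}{e_\s}$, for $w\in W$, are the binary digits of $s_1-1,\dots,s_k-1$.

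\paragraph{Algorithm $\Decode_j(\U)$:}
\begin{enumerate}
\item Let $\kappa$ be minimal such that $M:=2^\kappa-1\ge2h\cdot2^j$. Draw uniform $r_1,\dots,r_\kappa\in\mathbb F_2^{[k]\times[n]}$, and write $r_y=\sum_iy_ir_i$ for $y\in\mathbb F_2^\kappa$.
\item For every $w\in W$ and $y\ne0$, compute $G_w(y)=\zeta\A(\U^{w+r_y})$ with fresh randomness.
\item For every $w\in W$, compute $H_w(v)=\sum_{y\ne0}(-1)^{\ip vy}G_w(y)$ for all $v\in\mathbb F_2^\kappa$, using the fast Walsh--Hadamard transform.
\item For every $v$, guess that $\ip w{e_\s}=0$ exactly when $H_w(v)>0$. Output the location described by these guesses, if it is in range.
\end{enumerate}

\begin{lemma}\label{lem:decode}
If $\xi(\U,\s)\ge2^{-j}$, then $\Decode_j(\U)$ outputs $\s$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Consider $v=(\ip{r_i}{e_\s})_{i\le\kappa}$. For every $w\in W$,
\[
 (-1)^{\ip w{e_\s}}H_w(v)=\sum_{y\ne0}(-1)^{\ip{w+r_y}{e_\s}}G_w(y).
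\]
The vectors $w+r_y$ are uniform and pairwise independent. Hence the $M$ summands are pairwise independent, with mean $\beta>0$ and second moment $\tau$. By Chebyshev's inequality, the sum fails to be positive with probability at most $\tau/(M\beta^2)\le1/(2h)$. Now take a union bound over $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Let $J=\lceil k\log n\rceil$. The finder picks $\zeta$ at random. For each $j\in\{0,\dots,J\}$, with probability $2^{-j-2}$ it runs $\Decode_j$. With the remaining probability, which exceeds $1/2$, it outputs a uniform location. Since $\Decode_j$ takes expected time $O(2^jh^2(T+nd))$, the time bound follows.

Fix $\zeta$, $\U$, and $\s$. If $\xi\ge2^{-J}$, some level $j$ satisfies $\xi/2\le2^{-j}\le\xi$, and by Lemma~\ref{lem:decode} we output $\s$ with probability at least $\xi/16$. Otherwise the uniform guess succeeds with probability at least $n^{-k}/2\ge\xi/16$. The sign is right with probability at least $1/2$, so Lemma~\ref{lem:correlation} completes the proof.
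\end{proof}

\section{Typical tuples}

The \emph{type} of a tuple is the vector $a=(a_x)_{x\in\{0,1\}^k}$, where $a_x$ counts the coordinates with pattern $x$. Let $\pi$ be a distribution on patterns, and let $c$ be a nonnegative integer vector with sum $m\ge1$, supported on the support of $\pi$. We write $\pi[c]$ for the probability that $m$ i.i.d.\ samples from $\pi$ have type $c$. The standard bound $\pi[c]\ge(m+1)^{-2^k}e^{-m\,\mathrm{KL}(c/m\,\|\,\pi)}$~\cite[Theorem 11.1.4]{CT06}, together with $\ln u\le u-1$, gives
\begin{equation}\label{eq:types}
 \pi[c]\ \ge\ (m+1)^{-2^k}\exp\bigg(-\sum_{x:\,\pi(x)>0}\frac{(c_x-m\pi(x))^2}{m\pi(x)}\bigg).
\end{equation}

For $S\subseteq[k]$, let $w_S(t)$ be the number of coordinates in which all the vectors $t_\ell$, $\ell\in S$, equal one.

\begin{definition}
A tuple $t$ of dimension $D$ is \emph{$L$-typical} if, for every nonempty $S\subsetneq[k]$,
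\begin{equation}\label{eq:typical}
 \big|w_S(t)-Dp^{|S|}\big|\le\sqrt{LDp^{|S|}} .
\end{equation}
\end{definition}
This property depends only on the type of $t$.

\begin{lemma}\label{lem:typical}
Let $1\le L\le Dp^{k-1}$.
\begin{enumerate}
\item[(a)] If the patterns of $t$ are i.i.d.\ from $\mu$, or i.i.d.\ from $\nu$, then each inequality~\eqref{eq:typical} fails with probability at most $2e^{-L/3}$. So $t$ is $L$-typical except with probability $2^{k+1}e^{-L/3}$.
\item[(b)] If $t$ is orthogonal and $L$-typical, then its type $a$ satisfies $a_{1^k}=0$, and for all $x\ne1^k$,
\[
 |a_x-D\nu(x)|\le2^k\sqrt{LDp^{|x|}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Under both distributions, $w_S(t)$ is binomial with mean $Dp^{|S|}\ge L$, so (a) is the Chernoff bound. For (b), identify $x$ with a subset of $[k]$. Inclusion--exclusion gives
\[
 a_x=\sum_{x\subseteq S\subsetneq[k]}(-1)^{|S|-|x|}w_S(t),\qquad
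 D\nu(x)=\sum_{x\subseteq S\subsetneq[k]}(-1)^{|S|-|x|}Dp^{|S|}.
\]
The terms for $S=[k]$ are absent because $t$ is orthogonal and $\nu(1^k)=0$. Subtract the two sums and apply~\eqref{eq:typical}, noting that $w_\emptyset(t)=D$ and $p^{|S|}\le p^{|x|}$.
\end{proof}

Solutions that are not typical can be found without any help.

\begin{lemma}\label{lem:atypical}
For $1\le L\le\ln n$, there is an algorithm with running time $O(n^ke^{-L/3}d)$ that lists all solutions of a model instance that are not $L$-typical, except with probability $kn^{k-2}\exp(-n^{2/3})$.
\end{lemma}
\begin{proof}
For each $\ell\in[k]$, enumerate the $n^{k-1}$ ways to choose one vector from every list other than $U_\ell$. Call a choice \emph{suspicious} if it violates~\eqref{eq:typical} for some nonempty $S\subseteq[k]\setminus\{\ell\}$. Put $\theta=2^ke^{-L/3}$. If there are more than $2\theta n^{k-1}$ suspicious choices, abort. Otherwise try to complete each of them to a solution with every vector of $U_\ell$. The time bound is immediate, and unless we abort, every tuple that is not $L$-typical gets tested.

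By Lemma~\ref{lem:typical}(a), a fixed choice is suspicious with probability at most $\theta$. Group the choices by the differences between their indices modulo $n$. This gives $n^{k-2}$ groups, each consisting of $n$ choices that share no vector and are thus independent. By the Chernoff bound, a group has more than $2\theta n$ suspicious choices with probability at most $e^{-\theta n/3}\le\exp(-n^{2/3})$. Take a union bound over the groups and over $\ell$.
\end{proof}

\section{Random embeddings}

Both of our amplification results use the same procedure. Let $\F$ be a finder for $\Planted$ with expected time $T$ and recovery probability at least $\varepsilon$. The input $\U$ of the procedure may be larger than that of $\F$: it has $k$ lists of $N\ge n$ vectors, of dimension $D\ge\max\{d,\log N\}$. There are two parameters, $2\le m\le n$ and $d'\le d$.

\paragraph{Algorithm $\Embed(\U)$:}
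\begin{enumerate}
\item Independently choose uniform $m$-subsets $I_1,\dots,I_k\subseteq[N]$ and a uniform set of $d'$ coordinates. Restrict $\U$ to these vectors and coordinates.
\item Pad every list to $n$ vectors of dimension $d$ with fresh $p$-biased bits.
\item Permute each list independently at random. Apply one common random permutation to the coordinates.
\item Run $\F$. For each location it outputs that uses no padding vector, \emph{report} the corresponding location of $\U$ if it is a solution of $\U$.
\end{enumerate}

One run takes expected time at most $T'=O(TD)$. We repeat it in rounds, so that an unusually slow run does little harm.

\paragraph{Algorithm $\Repeat_{R,B}(\U)$:}
\begin{enumerate}
\item Perform $R$ independent rounds. In each round, keep running $\Embed(\U)$ with fresh randomness until $B$ steps have passed.
\item Output everything that was reported.
\end{enumerate}

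This takes time $O(RB)$ and outputs only solutions. To analyze it, let $b$ be a type in dimension $d$. Let $\sigma(b)$ be the probability that $\F$ outputs $\s$ when a uniform tuple of type $b$ is placed at a uniform location $\s$ of a model instance. Let $\mathcal G_L$ be the set of types of orthogonal $L$-typical tuples of dimension $d$. Conditioned on its type, the planted tuple is uniform. So Lemma~\ref{lem:typical}(a) gives, for $1\le L\le dp^{k-1}$,
\begin{equation}\label{eq:mass}
 \sum_{b\in\mathcal G_L}\nu[b]\,\sigma(b)\ \ge\ \varepsilon-2^{k+1}e^{-L/3}.
\end{equation}

The \emph{image} of a tuple $t$ of dimension $D$ is the random tuple obtained by keeping $d'$ random coordinates of $t$ and appending $d-d'$ independent patterns from $\mu$. Put
\[
 \rho(t)=\sum_b\Pr[\text{the image of $t$ has type $b$}]\cdot\sigma(b).
\]

\begin{lemma}\label{lem:rows}
Let $t$ be an orthogonal tuple with $\rho(t)\ge\rho>0$, and let $B\ge24\,T'(N/m)^k/\rho$. Let $\U$ contain $t$ at a fixed location $\s$, with all other entries i.i.d.\ $p$-biased. Then $\Repeat_{R,B}(\U)$ outputs $\s$ except with probability
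\[
 \exp\big(-\rho\lfloor N/m\rfloor/8\big)+2^{-R}.
\]
\end{lemma}
\begin{proof}
Consider the choices $I=(I_1,\dots,I_k)$ with $s_\ell\in I_\ell$ for all $\ell$. Let $\psi(\U,I)$ be the probability that $\Embed(\U)$ reports $\s$, given $I$. It depends only on the vectors selected by $I$. For fixed $I$ and random $\U$, the input of $\F$ contains the permuted image of $t$ at a uniform location. Given its type, this tuple is uniform, and all other entries are i.i.d.\ $p$-biased. Hence $\E_\U[\psi(\U,I)]=\rho(t)$.

Let $\phi(\U)=\E_I[\psi(\U,I)]$ and $r=\lfloor N/m\rfloor$. We bound the lower tail of $\phi$ by Hoeffding's convexity argument~\cite{Hoeffding63}. In each list, randomly choose $r$ disjoint $(m-1)$-subsets of $[N]\setminus\{s_\ell\}$, and add $s_\ell$ to each. This gives choices $I^1,\dots,I^r$, each distributed as $I$. Once they are fixed, the variables $\psi(\U,I^j)$ are independent. By Jensen's inequality, and because $2^{-u}\le1-u/2$ on $[0,1]$,
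\[
 \E_\U\big[2^{-r\phi(\U)}\big]\le\E_{I^1,\dots,I^r}\ \prod_{j=1}^r\E_\U\big[2^{-\psi(\U,I^j)}\big]\le e^{-r\rho(t)/2}.
\]
By Markov's inequality, $\Pr[\phi(\U)\le\rho(t)/2]\le(2/e)^{r\rho(t)/2}\le e^{-r\rho/8}$.

Now fix $\U$ with $\phi(\U)>\rho(t)/2$. One run reports $\s$ with probability at least $q=(m/N)^k\rho/2$. The first $\lceil2/q\rceil$ runs of a round all miss $\s$ with probability at most $e^{-2}<1/4$. Their total expected time is at most $3T'/q\le B/4$, so they overrun the round with probability at most $1/4$. Thus every round succeeds with probability at least $1/2$.
\end{proof}

\section{Amplification via refreshing coordinates}

In this section $N=n$ and $D=d$, so the distribution does not change. We prove two theorems.

\begin{theorem}[Hardness self-amplification]\label{thm:amplify}
Suppose there is a distinguisher with advantage at least $\varepsilon(n)>0$, or a search algorithm with success probability at least $\varepsilon(n)>0$, that runs in expected time $T(n)$. Then for every $\eta(n)\in(0,1)$ there is a search algorithm for $\Planted$ with success probability at least $1-\eta$ and running time
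\[
 T\cdot\exp\Big(O\Big(\sqrt{\ln n\cdot\ln(d/(\varepsilon\eta))}\Big)\Big).
\]
\end{theorem}

Accepting exactly when this algorithm finds a solution gives a distinguisher with success probability at least $1-\max\{\eta,n^{-k}\}$. So the theorem amplifies the decision problem as well.

\begin{theorem}[Listing]\label{thm:list}
There is a constant $c=c(k)>0$ such that the following holds for every constant $\delta\in(0,1]$ and $\gamma=c\delta^2$. Suppose there is a distinguisher with advantage at least $n^{-\gamma}$, or a search algorithm with success probability at least $n^{-\gamma}$, that runs in expected time $O(n^{k-\delta})$. Then an algorithm with running time $O(n^{k-\gamma})$ lists all solutions of an instance drawn from $\Model$, except with probability $\exp(-n^\gamma)$.
\end{theorem}

The key step is that replacing a few coordinates can turn any typical solution into a solution of any other typical type.

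\begin{lemma}\label{lem:refresh}
Let $\ln d\le L\le\frac14\ln n$, let $f=\lceil d\sqrt{L/\ln n}\,\rceil$, and let $d'=d-f$. If $t$ is orthogonal and $L$-typical, and $b\in\mathcal G_L$, then the image of $t$ has type $b$ with probability at least $\exp(-O(\sqrt{L\ln n}))$.
\end{lemma}
\begin{proof}
Let $a$ be the type of $t$, and let $a'$ be the type of its $f$ discarded coordinates. Below, $x$ ranges over the patterns other than $1^k$. By Lemma~\ref{lem:typical}(b), both $a_x$ and $b_x$ equal $d\nu(x)\pm O(\sqrt{Ldp^{|x|}})$. In particular $a_x=O(dp^{|x|})$. The variable $a'_x$ is hypergeometric, with mean $fa_x/d$ and variance at most $a_x$. By Chebyshev's inequality, with probability at least $1/2$ we have $|a'_x-fa_x/d|\le\sqrt{2^{k+1}a_x}$ for all $x$. Fix such an $a'$.

The image has type $b$ exactly when the $f$ fresh patterns have type $c=b-a+a'$. This vector has sum $f$, satisfies $c_{1^k}=0$, and
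\[
 c_x-f\nu(x)=(b_x-a_x)+\Big(a'_x-\frac fd\,a_x\Big)+\frac fd\big(a_x-d\nu(x)\big)=\pm O\Big(\sqrt{Ldp^{|x|}}\Big).
\]
By~\eqref{eq:density} and~\eqref{eq:sizes}, this error is negligible compared with $f\nu(x)$:
\[
 \frac{(f\nu(x))^2}{Ldp^{|x|}}\ge\frac{dp^{|x|}}{4\ln n}\ge\frac{dp^{k-1}}{4\ln n}\ge\frac1{4p}=\omega(1).
\]
So $c$ is nonnegative, and we may bound $\mu[c]$ using~\eqref{eq:types}. Summing now over all patterns $y$,
\begin{align*}
 \sum_y\frac{(c_y-f\mu(y))^2}{f\mu(y)}
 &\le2\sum_y\frac{(c_y-f\nu(y))^2}{f\mu(y)}+2f\sum_y\frac{p^{2k}}{\mu(y)}\\
 &=O\Big(\frac{Ld}f\Big)+\frac{2fp^k}{(1-p)^k}=O\big(\sqrt{L\ln n}\big).
\end{align*}
Here the term $y=1^k$ of the first sum on the right vanishes, and the last step uses~\eqref{eq:density}. Finally, $(f+1)^{2^k}=e^{O(L)}$ because $L\ge\ln d$, and $L\le\sqrt{L\ln n}$.
\end{proof}

\begin{lemma}\label{lem:samesize}
There are constants $c_1,C_1>0$, depending only on $k$, with the following property. Let $\F$ be a finder with expected time $T$ and recovery probability at least $\varepsilon$. Suppose that
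\[
 \ln d\le L\le c_1\ln n\qquad\text{and}\qquad2^{k+1}e^{-L/3}\le\varepsilon/2 .
\]
Then there is an algorithm that runs in time $T\exp(C_1\sqrt{L\ln n})$ and outputs only solutions, such that for every location $\s$ and every orthogonal $L$-typical tuple $t$, given a model instance with $t$ placed at $\s$, it outputs $\s$ except with probability $2\exp(-e^L)$.
\end{lemma}
\begin{proof}
Take $c_1\le1/4$ and choose $d'$ as in Lemma~\ref{lem:refresh}. That lemma, the bound $\nu[b]\le1$, and~\eqref{eq:mass} give $\rho(t)\ge(\varepsilon/2)\exp(-O(\sqrt{L\ln n}))$. As $\varepsilon/2\ge e^{-L}$, we get $\rho(t)\ge\rho:=\exp(-C_0\sqrt{L\ln n})$ for a constant $C_0$.

Let $r=\lceil8e^L/\rho\rceil$. If $c_1$ is small enough, then $r\le n/2$. Run $\Repeat_{R,B}$ with
\[
 m=\lfloor n/r\rfloor,\qquad R=\lceil2e^L\rceil,\qquad B=\lceil24\,T'(2r)^k/\rho\rceil .
\]
Since $r\le n/m\le2r$, Lemma~\ref{lem:rows} applies, and each of its two error terms is at most $\exp(-e^L)$. Each of $R$, $r$, $1/\rho$, and $T'/T=O(d)$ is at most $\exp(O(\sqrt{L\ln n}))$, which gives the running time.
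\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Let $L=9\ln(d/(\varepsilon\eta))$. If $L>c_1\ln n$, then exhaustive search meets the time bound. Otherwise $\varepsilon\ge2n^{-k}$, and we have a finder with expected time $O(Td^4)$ and recovery probability $\Omega(\varepsilon^2)$: either the given search algorithm, or the one from Theorem~\ref{thm:decode}. Since $e^{-L/3}=(\varepsilon\eta/d)^3$ and $d\to\infty$, Lemma~\ref{lem:samesize} applies to it. The factor $d^4\le e^L$ is absorbed in the time bound. We output any solution that is found. By Lemma~\ref{lem:typical}(a), applied to the planted tuple, we fail with probability at most $2^{k+1}e^{-L/3}+2\exp(-e^L)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
As above, we have a finder with expected time $n^{k-\delta+o(1)}$ and recovery probability $\Omega(n^{-2\gamma})$. Let $L=9\gamma\ln n$, and choose $c$ so that $9c\le c_1$ and $3C_1\sqrt c\le1/3$. Run the algorithms from Lemmas~\ref{lem:samesize} and~\ref{lem:atypical}. They take time $n^{k-2\delta/3+o(1)}$ and $n^{k-3\gamma+o(1)}$, respectively.

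Conditioning a model instance on the tuple at one location leaves all other entries i.i.d. By a union bound over the locations, the first algorithm misses some $L$-typical solution with probability at most $2n^k\exp(-n^{9\gamma})$. The second finds all remaining solutions, except with probability $kn^{k-2}\exp(-n^{2/3})$. The sum of these probabilities is at most $\exp(-n^\gamma)$.
\end{proof}

Such a small failure probability makes the algorithm indifferent to how a solution gets into the instance.

\begin{corollary}\label{cor:adversary}
Let $\gamma>0$ be a constant, and suppose that an algorithm lists all solutions of a model instance except with probability $\exp(-n^\gamma)$. If an adversary sees the model instance and overwrites at most $n^{\gamma/2}$ vectors, then the algorithm lists all solutions of the result except with probability $\exp(-n^\gamma/2)$.
\end{corollary}
\begin{proof}
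Let $h=\lfloor n^{\gamma/2}\rfloor$. Every instance $\V$ can be obtained from at most $(kn2^d)^h$ instances $\U$. In the model distribution, each such $\U$ is at most $p^{-dh}$ times as likely as $\V$. So the adversary increases the probability of any $\V$, and thus the failure probability, by a factor of at most $(kn(2/p)^d)^h=\exp(n^{\gamma/2+o(1)})$.
\end{proof}

\section{Amplification via subsampling coordinates}

We now allow the success probability to be an arbitrary inverse polynomial, and only ask that it beat truncated exhaustive search.

\begin{theorem}[Optimal tradeoff]\label{thm:tight}
For every constant $\delta\in(0,1]$ there are constants $K=O(1/\delta)$ and $\gamma=\Omega(\delta^2)$ such that the following holds. Suppose that an algorithm with expected time $T(n)\ge n$ is a search algorithm for $\Planted$ with success probability at least $T(n)/n^{k-\delta}$, or a distinguisher with quality at least $T(n)/n^{k-\delta}$. Let $\alpha'(N)=\alpha(\lfloor N^{1/K}\rfloor)$. Then an algorithm with running time $O(N^{k-\gamma})$ lists all solutions of an instance drawn from $k\text{-}\mathrm{OV}_0^{\alpha'}(N)$, except with probability $\exp(-N^\gamma)$.
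\end{theorem}

Note that $\alpha'$ is again admissible. The larger instance has spare coordinates, so the reduction can take $d'=d$ and needs no fresh ones.

\begin{lemma}\label{lem:subsample}
Let $D\ge2d$, $d'=d$, and $1\le L,L'\le6k\ln n$. If $t$ is an orthogonal $L$-typical tuple of dimension $D$, and $b\in\mathcal G_{L'}$, then the image of $t$ has type $b$ with probability at least
\[
 \nu[b]\cdot\exp\big(-O(L+L'd/D+\ln D)\big).
\]
\end{lemma}
\begin{proof}
Let $a$ be the type of $t$, and let $c=a-b$. This vector has sum $D-d\ge D/2$, and $c_{1^k}=0$. By Lemma~\ref{lem:typical}(b), for $x\ne1^k$,
\begin{equation}\label{eq:rest}
 |c_x-(D-d)\nu(x)|\le2^k\sqrt{p^{|x|}}\,\big(\sqrt{LD}+\sqrt{L'd}\big).
\end{equation}
The right side is $o(Dp^{|x|})$, because $Dp^{|x|}\ge dp^{k-1}=\omega(\ln n)$. By~\eqref{eq:sizes}, $c$ is therefore nonnegative. The probability in question is
\[
 \frac{\prod_x\binom{a_x}{b_x}}{\binom Dd}=\frac{\nu[b]\,\nu[c]}{\nu[a]}\ \ge\ \nu[b]\,\nu[c].
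\]
By~\eqref{eq:rest} and~\eqref{eq:sizes}, the sum in the bound~\eqref{eq:types} for $\nu[c]$ is $O(L+L'd/D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We first obtain a finder $\F$ whose expected time $T_\F\ge n$ and recovery probability $\varepsilon$ satisfy
\[
 T_\F/\varepsilon\le n^{k-\delta/2}.
\]
For a distinguisher, use Theorem~\ref{thm:decode}. A search algorithm is such a finder already, as its success probability is at least $n^{1-k}\ge2n^{-k}$. Note that $\varepsilon\ge n^{1-k}$.

Let $K\ge k+3$ be an integer to be fixed shortly. Given an instance with lists of size $N$, put $n=\lfloor N^{1/K}\rfloor$, so that $n^K\le N\le n^{2K}$. Since $\alpha'(N)=\alpha(n)$, the entries have exactly the bias $p$ that $\F$ expects. The dimension $D=\lceil\alpha(n)\log N\rceil$ satisfies $Kd/2\le D\le2Kd$. Set
\[
 m=n,\qquad d'=d,\qquad L=(\ln n)/K,\qquad L'=6k\ln n .
\]
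Then $L$, $L'd/D$, and $\ln D$ are all $O((\ln n)/K)$. With $L'$ in place of $L$, the right side of~\eqref{eq:mass} is at least $\varepsilon/2$. Hence Lemma~\ref{lem:subsample} shows that every orthogonal $L$-typical tuple $t$ of dimension $D$ satisfies $\rho(t)\ge(\varepsilon/2)\,n^{-C/K}$, where $C$ depends only on $k$. We fix $K=\max\{k+3,\lceil8C/\delta\rceil\}$, and obtain
\[
 \rho(t)\ge\rho:=(\varepsilon/2)\,n^{-\delta/8}\ge n^{-k}.
\]

Run $\Repeat_{R,B}$ with $R=\lceil n^{\delta/8}\rceil$ and $B=\lceil N^kn^{-\delta/4}\rceil$. This $B$ is large enough for Lemma~\ref{lem:rows}, since
\[
 24\,T'(N/n)^k/\rho=O\big(D\cdot(T_\F/\varepsilon)\cdot N^kn^{-k+\delta/8}\big)=O\big(DN^kn^{-3\delta/8}\big).
\]
Moreover $\rho\lfloor N/n\rfloor\ge n^{K-1-k}\ge n^2$. By that lemma and a union bound over the locations, we find all $L$-typical solutions except with probability $N^k(e^{-n^2/8}+2^{-R})$. This takes time $O(N^kn^{-\delta/8})$.

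We find the remaining solutions by Lemma~\ref{lem:atypical}, applied with $N$ and $\alpha'$. This takes time $O(N^kn^{-1/(3K)}D)$ and fails with probability at most $kN^{k-2}\exp(-N^{2/3})$. Since $n\ge N^{1/(2K)}$, the theorem holds with $\gamma=\min\{\delta/(32K),1/(12K^2)\}$.
\end{proof}

\begin{remark}
The threshold $T/n^k$ is the right one. For $n\le T\le n^k$, search exhaustively among the first $m=\lfloor(T/d)^{1/k}\rfloor$ vectors of each list. This takes time $O(T)$ and succeeds with probability at least $(m/n)^k=T/n^{k+o(1)}$. Accepting when a solution is found gives $P_1\ge(m/n)^k$ and $P_0\le m^kn^{-2k}$, so the quality is also at least $T/n^{k+o(1)}$.
\end{remark}

\section{Equivalent forms of the conjecture}

The \emph{critical distribution} has i.i.d.\ $p$-biased entries, like the model distribution, but its dimension is $d_0=\lceil\frac12\alpha(n)\log n\rceil$. Its expected number of solutions is $\lambda=n^k(1-p^k)^{d_0}\in[1-p^k,1]$. For $k=2$ this is the hard case of the problem studied in~\cite{AAZ25}. An algorithm \emph{solves critical $k$-OV} if, with probability $1-o(1)$, it outputs a solution or correctly reports that there is none.

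\begin{theorem}[Equivalence]\label{thm:equivalence}
Fix $k\ge2$. The following statements are equivalent. Each is asserted for all admissible $\alpha$ and all constants $\delta\in(0,1]$, and rules out algorithms that have the stated guarantee for all large enough $n$.
\begin{enumerate}
\item[(a)] No distinguisher with running time $O(n^{k-\delta})$ has a constant success probability above $1/2$.
\item[(b)] No algorithm with running time $O(n^{k-\delta})$ lists all solutions of a model instance with probability at least $1-\exp(-n^\delta)$.
\item[(c)] No algorithm with running time $O(n^{k-\delta})$ solves critical $k$-OV.
\item[(d)] No algorithm with expected time $T(n)\ge n$ has search success probability, or distinguishing quality, at least $T(n)/n^{k-\delta}$.
\end{enumerate}
\end{theorem}

Statement (a) is the conjecture of~\cite{KPR25}, in the range $d=n^{o(1)}$ in which that paper defines the problem. We need one more lemma, which connects planted solutions with those that appear by chance.

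\begin{lemma}\label{lem:critical}
Suppose that $\mathcal C$ solves critical $k$-OV. When run on the first $d_0$ coordinates of a planted instance, $\mathcal C$ outputs the planted location with probability at least $n^{-o(1)}$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of solutions of a critical instance. Two locations that agree in exactly $j<k$ lists are both solutions with probability $(1-2p^k+p^{2k-j})^{d_0}$. For $j=0$ this equals $(1-p^k)^{2d_0}$. For $j\ge1$ it is larger by a factor of at most $\exp(O(dp^{k+1}))=n^{o(1)}$, and such pairs form at most a $k/n$ fraction of all pairs. Therefore $\E[Z^2]\le\lambda+\lambda^2(1+o(1))$, and $\Pr[Z>0]\ge\lambda^2/\E[Z^2]\ge1/2-o(1)$. So $\mathcal C$ outputs a solution with probability at least $1/3$.

For a tuple $t$ of dimension $d_0$, let $g(t)$ be the probability that $\mathcal C$ outputs $\s$ when $t$ is placed at a uniform location $\s$ of a critical instance. Let $\nu'$ be $\mu$ conditioned on the pattern not being $1^k$. Summing over the locations, the probability that $\mathcal C$ outputs a solution equals $\lambda\E_{\nu'}[g(t)]$, where the subscript gives the distribution of the i.i.d.\ patterns of $t$. Hence $\E_{\nu'}[g(t)]\ge1/3$.

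For $x\ne1^k$ we have $|\nu'(x)-\nu(x)|\le3p^k$ and $\nu(x)\ge p^{k-1}/2$. Thus $\sum_{x\ne1^k}\nu'(x)^2/\nu(x)=1+O(p^{k+1})$. By Cauchy--Schwarz,
\[
 \tfrac19\le\E\nolimits_{\nu'}[g(t)]^2\le\E\nolimits_\nu[g(t)^2]\cdot\big(1+O(p^{k+1})\big)^{d_0}\le\E\nolimits_\nu[g(t)]\cdot n^{o(1)} .
\]
The quantity $\E_\nu[g(t)]$ is the probability we had to bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
We show that an algorithm violating one statement yields algorithms violating the others.

\emph{From (a) or (c) to (d).} A distinguisher violating (a) has quality $\Omega(1)$. By Lemma~\ref{lem:critical}, an algorithm violating (c) gives a search algorithm with success probability $n^{-o(1)}$. In both cases (d) fails, with $\delta/2$ in place of $\delta$.

\emph{From (d) to (b).} This is Theorem~\ref{thm:tight}.

\emph{From (b) to (a).} Run the listing algorithm, and accept if the first location it outputs is a solution. A planted instance arises from a model instance by overwriting $k$ vectors, so $P_1=1-o(1)$ by Corollary~\ref{cor:adversary}. On the other hand, $P_0\le n^{-k}$.

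\emph{From (b) to (c).} Suppose that (b) fails for $\alpha$ and $\delta$. Take a critical instance with lists of size $N$ for the function $\alpha'(N)=\alpha(n)$, where $n=\lfloor\sqrt N\rfloor$. Its entries are $p$-biased, and its dimension is $\lceil\frac12\alpha(n)\log N\rceil\ge d$. Cover each list with $\lceil N/n\rceil$ blocks of size $n$. Every choice of one block per list, restricted to the first $d$ coordinates, is distributed as $\Model$. List the solutions for every such choice, and test each of them on all coordinates. This takes time $N^{k+o(1)}n^{-\delta}=O(N^{k-\delta/3})$ and finds every solution, except with probability $N^k\exp(-n^\delta)=o(1)$.
\end{proof}

\end{document}
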